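\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\An}{\mathcal{A}}

\begin{document}

\title[Exotic Symplectic Surfaces of Every Genus]{Infinite Families of Exotic Symplectic\\ Surfaces of Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq1$ and every $n\leq 2g-2$ we construct, in the $K3$ surface blown up $2g-2-n$ times, infinitely many symplectic surfaces of genus $g$ and self-intersection $n$ that are topologically isotopic but pairwise smoothly inequivalent. These are all the self-intersections that a symplectic surface of genus $g$ can have outside rational and ruled manifolds. We also construct infinite exotic families of symplectic spheres in closed $4$-manifolds, including $\cp\#10\cpb$.
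\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The isotopy problem asks how many connected symplectic surfaces, up to smooth isotopy, represent a given homology class of a closed, simply connected, symplectic $4$-manifold. Fintushel and Stern \cite{FS3} showed, by braiding parallel tori, that there can be infinitely many. Further families were found by Etg\"u and Park and by Vidussi, among others; see \cite{EP,V} and the survey \cite{E}. All these surfaces are tori of self-intersection $0$. Some of the families are \emph{exotic}: their members are ambiently isotopic through homeomorphisms, but no diffeomorphism of the $4$-manifold takes one member to another.

Much less is known in other genera. Smith \cite{Sm} gave examples of higher genus in manifolds that are not simply connected. In the simply connected case, Park, Poddar and Vidussi \cite{PPV} obtained infinite families of every genus $g\geq2$. Their surfaces have self-intersection $0$, lie in a sum of two knot surgery manifolds, and are told apart by the fundamental groups of their complements. They are therefore not exotic, and \cite{PPV} asks whether there are higher genus examples that are homeomorphic as pairs but not diffeomorphic. Hayden \cite{H} constructed exotic pairs of closed symplectic surfaces of every genus, including the first spheres and the first examples of nonzero self-intersection. His ambient manifolds have convex boundary, and he left the closed case open. Rim surgery \cite{FS1,M,BS} gives infinite exotic families in closed manifolds, but it does not preserve the symplectic condition.

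We obtain infinite exotic symplectic families in closed manifolds, in every genus.

\begin{theorem}\label{main}
Let $g\geq1$ and $n\leq 2g-2$, and put $m=2g-2-n$. There is a K\"ahler surface $X_m$, the blow-up of a $K3$ surface at $m$ points, containing infinitely many connected symplectic surfaces of genus $g$ and self-intersection $n$ such that:
\begin{enumerate}
\item they are homologous, have simply connected complements, and are topologically isotopic;
\item no diffeomorphism of $X_m$ takes one of them to another.
\end{enumerate}
For $n=2g-2$, a single K\"ahler $K3$ surface serves for all $g$.
\end{theorem}

This answers the question of \cite{PPV}. A symplectic surface of genus $g\geq1$ with $n>2g-2$ pairs positively with $c_1$, which forces the ambient manifold to be rational or ruled \cite{MS}. Thus the theorem realizes every pair $(g,n)$ with $g\geq 1$ that can occur in any other closed symplectic $4$-manifold. The remaining range includes the isotopy problem for plane curves, which we do not address. In genus $0$ we prove the following.

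\begin{theorem}\label{spheres}
Let $d\geq1$, let $E(d)$ be a simply connected, relatively minimal elliptic surface with $12d$ nodal fibers and no other singular or multiple fibers, and blow up one node. For every K\"ahler form on the resulting surface $E(d)\#\cpb$, there are infinitely many homologous symplectic spheres of self-intersection $-4$ that are topologically isotopic, and no two of which are related by a diffeomorphism. For $d=1$ the ambient manifold is $\cp\#10\cpb$.
\end{theorem}

To our knowledge, these are the first infinite families of homologous, non-isotopic symplectic surfaces in closed, simply connected $4$-manifolds that have nonzero self-intersection or that consist of spheres.

Here is the plan. We start from tori $T_k$ in the $K3$ surface constructed by Etg\"u and Park \cite{EP}, and smooth the union of $T_k$ with a fixed surface that meets it once. The difficulty is to show that smoothing does not undo the knotting. After blowing up, the union is a reducible Lefschetz fiber and the smoothed surface is a nearby regular fiber. We sum along the latter with a Lefschetz fibration that has a second such reducible fiber. A diffeomorphism of the sum exchanges the two reducible fibers. It converts a surgery along $T_k$, whose effect on the Seiberg--Witten invariant is known, into a surgery on the fixed summand. This settles the case $n\geq0$. For $n<0$ we embed the exterior of the surface in a sum with an elliptic surface along a rim torus. The spheres come from letting one strand of a Fintushel--Stern braided torus run through a nodal fiber.

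\section{Construction}\label{sec:construction}

Let $z=x+iy$ and $w=u+iv$ be coordinates on $\cc^2/(\zz+i\zz)^2$, and let $X$ be the Kummer surface, the minimal resolution of the quotient of this torus by $\pm1$. The form
\[
\omega_0=dx\wedge dy+2\,du\wedge dv+dx\wedge du+dy\wedge dv
\]
is a flat K\"ahler form. The usual gluing of K\"ahler potentials gives a K\"ahler form $\omega$ on $X$ that equals $\omega_0$ outside small neighborhoods of the sixteen exceptional curves. The coordinate $w$ induces an elliptic fibration of $X$. The curve $\{z=0\}$ gives a section $S$, a sphere of self-intersection $-2$.

The region $N=\{1/8\leq v\leq3/8\}$ embeds in $X$, and we may assume that $\omega=\omega_0$ there. Each of the two complementary pieces is an elliptic fibration over a disk with two fibers of type $I_0^*$. It is diffeomorphic to the exterior $E(1)^\circ$ of a regular fiber in $E(1)$, as one sees by completing the cylinder in the $w$ coordinate to a sphere. Put $s=y+u$. Then
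\[
N=S^1_x\times M,\qquad M=S^1_s\times\mathbb{A},\qquad \iota_{\partial_x}\omega=ds,\qquad S\cap N=\{x=y=0\},
\]
where $\mathbb{A}$ is the annulus with coordinates $(y,v)$. We regard $\mathbb{A}$ as a disk with a hole, with $y$ as the angular coordinate. Then $M$ is the exterior of a Hopf link $A\cup K$, where $K$ is the core of the solid torus $S^1_s\times D^2\subset S^3$ and $A$ is its axis.

For $k\geq1$ let $J_k\subset M$ be the closed two-strand braid for which $K\cup J_k$ is the closure of $\sigma_1^2\sigma_2^{2k+1}$. Thus, as $s$ increases, one of two points of $\mathbb{A}$ travels once around the hole in the direction of increasing $y$, and then the two points make $2k+1$ half twists in a fixed disk disjoint from $\{y=0\}$. We take the first motion to be independent of $k$ and to cross $\{y=0\}$ exactly once, with $v$ and $u=s-y$ constant near the crossing. The braid $J_k$ is connected, and we set
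\[
T_k=S^1_x\times J_k\subset X.
\]
These are the tori of \cite{EP} with parameters $(q,m)=(2,1)$, placed in the Kummer model. They are symplectic because $ds$ is positive on $J_k$. They are homologous because the class of $J_k$ in $H_1(M)$ does not depend on $k$. They all contain the same annulus in a fiber $\{w=\text{const}\}$, and each meets $S$ in exactly one point, which lies in this annulus.

For $g=1$ let $\Sigma_k=T_k$. For $g\geq2$ choose $g-1$ regular fibers outside $N$, and let $C$ be the symplectic surface obtained from their union with $S$ by smoothing the double points. It has genus $g-1$ and self-intersection $2g-4$, and it meets $T_k$ once. Let $\Sigma_k$ be the symplectic smoothing of $C\cup T_k$. At every point being smoothed, the two branches are transverse complex curves. In all cases $\Sigma_k$ has genus $g$ and self-intersection $2g-2$.

Finally, choose $m$ points in the common annulus, away from $S$ and from the smoothing. Let $X_m$ be the blow-up of $X$ at these points, with a K\"ahler form that differs from $\omega$ only over small balls about them. In these balls all the $\Sigma_k$ coincide with one complex curve. Hence the proper transforms $\Sigma_{k,m}\subset X_m$ are symplectic for one and the same form.

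\begin{proposition}\label{topological}
For fixed $g$ and $m$, the surfaces $\Sigma_{k,m}$ are homologous, of genus $g$ and self-intersection $2g-2-m$. They have simply connected complements and are topologically isotopic.
\end{proposition}

\begin{proof}
The first sentence follows from the construction. As $X_m$ is simply connected, the fundamental group of the complement is normally generated by a meridian. The meridian is null-homotopic because a sphere meets $\Sigma_{k,m}$ transversely in one point: take $S$ if $g=1$, and the Kummer exceptional curve over the origin if $g\geq2$. In a closed, simply connected $4$-manifold, homologous oriented surfaces of equal genus with simply connected complements are topologically isotopic (\cite[Theorem F]{B}; see also \cite{Su}).
\end{proof}

\section{Seiberg--Witten invariants}\label{sec:sw}

By Proposition~\ref{topological}, only a smooth invariant can separate the surfaces $\Sigma_{k,m}$. We will count basic classes of closed manifolds built from their exteriors, and prove the following.

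\begin{theorem}\label{finite}
Fix $g\geq1$ and $m\geq0$. Each diffeomorphism type occurs only finitely often among the pairs $(X_m,\Sigma_{k,m})$, $k\geq1$.
\end{theorem}

Theorem~\ref{main} follows from this and Proposition~\ref{topological}, by keeping one surface of each type. The rest of the section proves Theorem~\ref{finite}.

We write $Z_1\#_\Sigma Z_2$ for a sum along oriented surfaces of the same genus and opposite self-intersections. A \emph{gluing} for such a sum is an isomorphism of the normal circle bundles that preserves the orientation of the base and reverses that of the circles. When the surface is understood, $Z^\circ$ denotes its exterior in $Z$. For $E(d)$ the surface is a regular fiber $F$. Recall that $E(d)^\circ$ is simply connected, that $E(d)$ has monodromy $(\mathsf{a}\mathsf{b})^{6d}$ with $\mathsf a,\mathsf b$ the Dehn twists about a basis of the torus, and that every orientation-preserving diffeomorphism of $\partial E(1)^\circ$ extends over $E(1)^\circ$ \cite[Chapter 8]{GS}.

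Suppose that the two surfaces have genus $g$, self-intersection $0$ and simply connected exteriors. Then the sum is simply connected, and every curve in the neck $\Sigma\times S^1$ bounds on both sides. Intersecting with the resulting closed surfaces shows that the \emph{rim tori} $\gamma\times S^1$, for $\gamma$ in a basis of $H_1(\Sigma)$, are linearly independent in the sum. They span an isotropic subspace, so $b^+\geq2g$.

For closed, simply connected $Z$ with $b^+>1$ we regard $\SW_Z$ as an element of $\zz[H_2(Z)]$, and write $\bc(Z)$ for the number of basic classes. We use three gluing results.

\smallskip
\noindent\textbf{(A)} (Fintushel--Stern \cite{FS2}; see also \cite{MT}.) Let $L\subset S^3$ be an oriented link with at least two components and meridians $\mu_i$. Glue a copy of $E(d)^\circ$ to each boundary component of $S^1\times(S^3\setminus\nu L)$, matching $F$ with $S^1\times\mu_i$ and the meridian of $F$ with the boundary curve of a Seifert surface. The result is simply connected, the classes $t_i=[S^1\times\mu_i]$ are linearly independent in it, and its Seiberg--Witten invariant is
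\[
\pm\Delta_L^{\rm sym}(t_1^2,t_2^2,\dots)\prod_i(t_i-t_i^{-1})^{d-1},
\]
where $\Delta_L^{\rm sym}$ is the symmetrized Alexander polynomial. For $d=1$ the choice of boundary identifications is immaterial, by the extension property above.

\smallskip
\noindent\textbf{(B)} (Morgan--Szab\'o--Taubes \cite[\S3]{MST}.) Let $Z_1,Z_2$ be simply connected, of simple type and with $b^+>1$, and let each contain a surface $\Sigma$ of genus $g\geq2$ and self-intersection $0$. If $\kappa_i$ is a basic class of $Z_i$ with $\kappa_i\cdot\Sigma=2g-2$, for $i=1,2$, then $Z_1\#_\Sigma Z_2$ has a basic class that agrees with $\kappa_i$ in $H^2(Z_i^\circ)$ for both $i$.

Indeed, their product formula expresses the product of the invariants of $\kappa_1$ and $\kappa_2$, up to sign, as a sum of invariants of such classes. No other product occurs in it, because a class that agrees with $\kappa_i$ on $Z_i^\circ$ has the form $\kappa_i+c[\Sigma]$, and its square equals $\kappa_i^2$ only if $c=0$. For the same reason, different choices of $\kappa_1$ give different basic classes of the sum.

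\smallskip
\noindent\textbf{(C)} (Taubes \cite{T3}.) Let $D$ be simply connected with $b^+\geq3$, let $R\subset D$ be a homologically essential torus of self-intersection $0$, and let $D'=D\#_{R=F}E(\ell)$. Let $t\in H_2(D^\circ)$ be the class of the push-off of $R$ that is glued to $F$. There is a relative invariant $f\in\zz[H_2(D^\circ)]$ such that the inclusion into $D$ sends $f$ to $\pm(t-t^{-1})\SW_D$, and the inclusion into $D'$ sends $(t-t^{-1})^{\ell-1}f$ to $\pm\SW_{D'}$.

\smallskip
We first treat self-intersection $0$. Put $V=X_{2g-2}$ and $\widetilde\Sigma_k=\Sigma_{k,2g-2}$.

\begin{proposition}\label{zero}
For each $g\geq1$ there is a closed $4$-manifold $Q$, containing a surface of genus $g$ and self-intersection $0$ with simply connected exterior, such that for every $k$ and every gluing the manifold $D_k=V\#_{\widetilde\Sigma_k}Q$ satisfies
\[
b^+(D_k)\geq4\qquad\text{and}\qquad\bc(D_k)\geq 2k+1 .
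\]
\end{proposition}

The case $g=1$ is due to Etg\"u and Park \cite[Lemmas 6.1 and 7.1]{EP}, and we recall it because we need the precise formula. The sum $X\#_{T_k=F}E(1)$ is the manifold in (A) for $d=1$ and $L_k=A\cup K\cup J_k$, and has $b^+=5$. Let $t,a,r$ be the variables of $A,K,J_k$. Morton's formula \cite{Mo} gives
\begin{equation}\label{alex}
\begin{aligned}
\Delta_{L_k}&=\det\left(I-t\begin{pmatrix}ar&1-a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ r&-r\end{pmatrix}^{2k+1}\right)\\
&=(1-tq_k)-a\,(trq_k+t^2r^{2k+2}),
\end{aligned}
\end{equation}
where $q_k=r-r^2+\dots-r^{2k}$. There are $4k+2$ terms, so $Q=E(1)$ works for $g=1$.

Now let $g\geq2$. The smooth pair $(V,\widetilde\Sigma_k)$ does not depend on which points of $\Sigma_k$ are blown up. So we may put one point on $T_k$, and the other $2g-3$ on $C$ outside $N$. The proper transforms $\widetilde T_k$ and $\widetilde C$ then both have self-intersection $-1$. They meet once, and $\widetilde\Sigma_k$ is the smoothing of their union. A plumbing neighborhood $U$ of this union is therefore a Lefschetz fibration over a disk whose only singular fiber is $\widetilde T_k\cup\widetilde C$. Its vanishing cycle $\delta$ bounds a subsurface of genus one. After an isotopy, $\widetilde\Sigma_k$ is a regular fiber of $U$, and in particular is disjoint from $\widetilde T_k$.

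Let $B=\cp\#8\cpb$, with the torus of self-intersection $1$ given by a cubic through the eight points. Its exterior $B^\circ$ is simply connected, since an exceptional sphere meets the cubic once. Using a thin neighborhood of $\widetilde T_k$, form
\[
Z_k=V\#_{\widetilde T_k}B .
\]
This manifold still contains $\widetilde\Sigma_k$.

\begin{lemma}\label{extremal}
For any gluing, $Z_k$ is simply connected, has $b^+=5$, is of simple type, and has at least $2k+1$ basic classes $\kappa$ with $\kappa\cdot\widetilde\Sigma_k=2g-2$.
\end{lemma}

\begin{proof}
As observed by Gompf \cite{G}, a blow-up can be moved from one side of a sum to the other. Here this gives
\begin{equation}\label{trade}
Z_k\cong\big(X\#_{T_k=F}E(1)\big)\#(2g-3)\cpb,
\end{equation}
by a diffeomorphism that is the identity away from a neighborhood of $T_k$. To see this, let $G$ be $T^2\times S^2$ blown up once, with its disjoint sections of self-intersections $0$ and $-1$. Blowing up a point of $T_k$ amounts to summing with $G$ along the first section. But $G$ is also obtained from the ruled surface with sections of self-intersections $1$ and $-1$ by blowing up a point of the first. So the sum of $G$ and $B$ along the second section is $B$ blown up at a point of the cubic, which is $E(1)$, and the first section becomes a fiber.

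Let $e_1,\dots,e_{2g-3}$ be the exceptional classes in \eqref{trade}. By (A) and the blow-up formula, the basic classes of $Z_k$ are $\kappa_0\pm e_1\pm\dots\pm e_{2g-3}$, where $\kappa_0$ runs over the monomials of $\Delta^{\rm sym}_{L_k}(t^2,a^2,r^2)$. As $\kappa_0^2=0$, they all have square $3-2g=(2\chi+3\sigma)(Z_k)$. Thus $Z_k$ is of simple type.

The classes $t,a,r$ are represented by tori $S^1_x\times\mu\subset N$ away from $T_k$, so their intersections with $\widetilde\Sigma_k$ can be computed in $X$, where
\[
[\Sigma_k]=[S]+(g-1)[F]+[T_k].
\]
Only $[S]$ contributes, and it contributes the intersection number of $\mu$ with $\{y=0\}$ up to sign. This number is $\pm1$ for the meridian of $K$, and $0$ for the meridians of $A$ and $J_k$. By \eqref{alex}, the exponent of $a$ is $1$ in $2k+1$ of the monomials $\kappa_0$, and $-1$ in the other $2k+1$. So $2k+1$ of them satisfy $\kappa_0\cdot\widetilde\Sigma_k=1$. Since $e_i\cdot\widetilde\Sigma_k=1$, the corresponding classes $\kappa_0+e_1+\dots+e_{2g-3}$ are as required.
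\end{proof}

The manifold $Z_k$ is not an invariant of $(V,\widetilde\Sigma_k)$, since it is defined using $\widetilde T_k$. We now move $B$ into a summand that does not depend on $k$.

Every mapping class of a closed surface is a product of positive Dehn twists, so every positive word extends to a positive relator. Choose a positive relator in genus $g$ that contains the Lickorish generators and the twist about $\delta$. Let $P$ be the Lefschetz fibration over $S^2$ defined by its square. Its monodromy group is the whole mapping class group. The vanishing cycles kill the fundamental group of the fiber, so the exterior $P^\circ$ of a regular fiber is simply connected. The same holds for the two halves of which $P$ is the sum, so $b^+(P)\geq2g$. The manifold $P$ is symplectic with symplectic fibers \cite[Chapter 10]{GS}. By \cite{T1,T2} it is of simple type and its canonical class is basic; this class evaluates to $2g-2$ on a fiber.

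Let $T_P$ be a genus one component of a singular fiber of $P$ with vanishing cycle $\delta$. It has self-intersection $-1$. Fix a gluing and define
\[
Q=P\#_{T_P}B,
\]
with a regular fiber of $P$ as its distinguished surface. The group $\pi_1(P^\circ\setminus\nu T_P)$ is normally generated by a meridian of $T_P$, and $B^\circ$ is simply connected. Hence $\pi_1(Q^\circ)=1$.

\begin{lemma}\label{exchange}
For suitable gluings, $V\#_{\widetilde\Sigma_k}Q\cong Z_k\#_{\widetilde\Sigma_k}P$.
\end{lemma}

\begin{proof}
Form $V\#_{\widetilde\Sigma_k}P$ by a gluing that respects the fibrations of $U$ and $P$ and matches the two copies of $\delta$, with the side of $\widetilde T_k$ going to the side of $T_P$. The sum then contains a Lefschetz fibration over a disk $\dd$ with exactly two singular fibers. These have the same vanishing cycle, and contain $\widetilde T_k$ and $T_P$. We claim that a diffeomorphism supported over the interior of $\dd$ exchanges the two tori. It is the familiar lift of a half twist along a matching path (cf.\ \cite[\S16]{Se}), and we write it down.

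Let $p(\tau)=\tau^2-1$ and identify $\dd$ with $\{|p|\leq4\}$. The fibration over $\dd$ is the union of $\dd\times(\Sigma\setminus\nu\delta)$ and
\[
\{(\xi,\eta,\tau)\in\cc^2\times\dd\;:\;\xi\eta=p(\tau),\ -1\leq\rho\leq1\},\qquad\rho=|\xi|^2-|\eta|^2 .
\]
The two pieces are attached using the coordinates $(\tau,\arg\xi)$ at $\rho=1$ and $(\tau,\arg\eta)$ at $\rho=-1$. Let $h$ be a diffeomorphism of $\dd$ that preserves $|p|$, equals $-\mathrm{id}$ on $\{|p|\leq2\}$, and equals $\mathrm{id}$ on $\{|p|\geq3\}$. Then $p\circ h=e^{i\theta}p$ for a smooth real function $\theta$ on $\dd$ that vanishes on $\{|p|\geq3\}$. Let $\chi=\chi(\rho)$ be a smooth function equal to $0$ near $\rho=1$ and to $1$ near $\rho=-1$. The diffeomorphism
\[
(\xi,\eta,\tau)\longmapsto\big(e^{i\chi\theta}\xi,\;e^{i(1-\chi)\theta}\eta,\;h(\tau)\big)
\]
of the second piece extends by $h\times\mathrm{id}$ over the first. It is the identity near the preimage of $\partial\dd$, exchanges the singular fibers, and preserves each side of $\delta$. This proves the claim.

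It follows that summing $V\#_{\widetilde\Sigma_k}P$ with $B$ along $T_P$ gives the same manifold as summing it with $B$ along $\widetilde T_k$, with the transported gluing. These are the two manifolds in the statement.
\end{proof}

The first half of the next proof is the standard fact that monodromies extend to the ambient manifold; see for instance \cite{BS}.

\begin{lemma}\label{gluing}
The diffeomorphism type of $V\#_{\widetilde\Sigma_k}Q$ does not depend on the gluing.
\end{lemma}

\begin{proof}
Two gluings differ by an automorphism of the oriented circle bundle $\Sigma\times S^1$ that preserves the orientation of $\Sigma$. Dragging the distinguished fiber of $P$ around a loop in the base gives an isotopy supported away from the singular fibers, hence an isotopy of $Q$. It returns the fiber to itself by the monodromy of the loop. So every mapping class is realized by a diffeomorphism of $Q$, and we may assume that the gluings differ by a gauge transformation $\Sigma\to S^1$. Up to isotopy these form the group $H^1(\Sigma;\zz)$, which is generated by the duals of simple closed curves $\gamma$. We realize each such generator by a diffeomorphism of $(V,\widetilde\Sigma_k)$.

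Since $2g-2>0$, we can blow down one exceptional sphere to a point $o$ of the surface. We may suppose that $o\in\gamma$. Choose an annular neighborhood $\An=S^1\times[-1,1]$ of $\gamma=S^1\times\{0\}$, and trivialize the tubular neighborhood over it. Let $\phi$ rotate the circle $S^1\times\{c\}$ through an angle that equals $2\pi$ for $c$ near $0$ and equals $0$ for $c$ near $\pm1$. Then $\phi$ is isotopic to the identity relative to $\partial\An$, so $\phi\times\mathrm{id}$ can be cut off to an ambient diffeomorphism. This is the identity near $o$, and so lifts to $(V,\widetilde\Sigma_k)$.

A trivialization over $\An$ of the normal bundle of the proper transform differs from the old one by a function $\lambda\colon\An\setminus\{o\}\to\cc^*$ of degree $\pm1$ around $o$. In the new trivialization, the lift acts on the normal bundle by
\[
(b,\zeta)\longmapsto\big(\phi(b),\;\lambda(\phi(b))\lambda(b)^{-1}\zeta\big).
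\]
This is isotopic to the gauge transformation $(\lambda\circ\phi)/\lambda$, which is supported in $\An$. Its winding number along an arc crossing $\An$ is the difference of the degrees of $\lambda$ on the two boundary circles, namely $\pm1$. So it represents the dual of $\pm\gamma$.
\end{proof}

Apply (B) to the classes of Lemma~\ref{extremal} and the canonical class of $P$. This gives $\bc(Z_k\#_{\widetilde\Sigma_k}P)\geq2k+1$. By Lemmas~\ref{exchange} and~\ref{gluing}, the same bound holds for $D_k$ with any gluing. The rim tori give $b^+(D_k)\geq2g\geq4$. This proves Proposition~\ref{zero}.

\smallskip
We turn to negative self-intersection. When the self-intersection is very negative there is no useful symplectic summand, since it would have to contain a surface of genus $g$ and very large square. Instead we will place the effect of the additional blow-ups inside an elliptic surface. The next lemma controls the information that is lost in doing so.

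\begin{lemma}\label{twotori}
Let $D$ be simply connected with $b^+\geq3$, and let $R_1,R_2\subset D$ be tori of self-intersection $0$ with linearly independent homology classes. Then, for $\ell\geq1$ and any gluings,
\[
\bc(D)\leq\bc\big(D\#_{R_1}E(\ell)\big)\cdot\bc\big(D\#_{R_2}E(\ell)\big).
\]
\end{lemma}

\begin{proof}
Let $n_i$ be the number of cosets of the subgroup generated by $[R_i]$ that contain a basic class of $D$. A coset for $R_1$ and a coset for $R_2$ share at most one element, so $\bc(D)\leq n_1n_2$.

Apply (C) with $R=R_i$. The map $H_2(D^\circ)\to H_2(D')$ is injective, because $H_3(D',D^\circ)\cong H^1(E(\ell)^\circ)=0$. So $(t-t^{-1})^{\ell-1}f$ has exactly $\bc(D')$ terms, and its image $\pm(t-t^{-1})^{\ell}\SW_D$ has at most that many. Multiplication by $(t-t^{-1})^\ell$ acts separately, and injectively, on the part of $\SW_D$ supported in each coset. Hence this image has at least $n_i$ terms, and $n_i\leq\bc(D')$.
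\end{proof}

Let $W_k$ be the exterior of $\widetilde\Sigma_k$ in $V$, and identify both $\partial W_k$ and $\partial Q^\circ$ with $\Sigma\times S^1$. Fix $\ell\geq1$. Blowing up $\ell$ more points $o_1,\dots,o_\ell$ of the surface changes the exterior to $W_k\cup H$. Here $H$ is a collar of $\Sigma\times S^1$ with $2$-handles attached along the circles $\{o_j\}\times S^1$. The cores of the handles are the proper transforms of the normal disks, so they have self-intersection $-1$ relative to the product framing. The outer boundary of $H$ is the normal circle bundle of the new surface. Over the complement of a disk containing the $o_j$, the cobordism $H$ is a product.

Choose simple closed curves $\gamma_1,\gamma_2\subset\Sigma$ that meet once. Let $R_i$ be the rim torus $\gamma_i\times S^1$, pushed into a collar of $\partial Q^\circ$. Set $Q_i=Q^\circ\#_{R_i=F}E(\ell)$, using the product framing of $R_i$ and a gluing that identifies the $S^1$ factor of $R_i$ with the vanishing cycle of $\mathsf a$.

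\begin{lemma}\label{embed}
There is a decomposition $Q_i=H\cup Q_i'$, in which the inner boundary of $H$ is $\partial Q_i=\Sigma\times S^1$.
\end{lemma}

\begin{proof}
The manifold $E(\ell)^\circ$ contains $\ell$ disjoint thimbles belonging to letters $\mathsf a$ of its monodromy. Their boundaries are copies of the $S^1$ factor in distinct parallels of $R_i$. Each thimble has self-intersection $-1$ relative to the framing given by the direction of $\gamma_i$.

Near $\gamma_i$, the collar is the product of $\gamma_i\times S^1$ with a rectangle. One side of the rectangle lies in $\partial Q^\circ$, and $\nu R_i$ corresponds to a disk in its interior. Join the $\ell$ points of the boundary of this disk determined by the thimbles to that side by disjoint arcs. The products of these arcs with $S^1$ extend the thimbles to disjoint disks bounded by fibers of $\Sigma\times S^1$, and the direction of $\gamma_i$ becomes the product framing. A regular neighborhood of the union of $\partial Q_i$ and these disks is a copy of $H$.
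\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that the pairs $(X_m,\Sigma_{k,m})$ are diffeomorphic for all $k$ in an infinite set $I$. The diffeomorphisms preserve the orientation of $X_m$, whose signature is not zero. After passing to an infinite subset, we may assume that they also preserve the orientations of the surfaces. Such pairs remain diffeomorphic when further points of the surfaces are blown up. So we may assume that $m=2g-2+\ell$ with $\ell\geq1$.

Fix $k_0\in I$, and let $k\in I$. By the uniqueness of tubular neighborhoods, there is a diffeomorphism $W_k\cup H\to W_{k_0}\cup H$ that restricts to an automorphism $\varphi$ of the oriented circle bundle on the boundary. After an isotopy, $\varphi$ is the identity over a disk containing the points $o_j$. Since $H$ is a product over the rest of $\Sigma$, the map $\varphi$ extends to a diffeomorphism of $H$ that restricts to a bundle automorphism $\psi$ of $\Sigma\times S^1$. Lemma~\ref{embed} now gives, for $i=1,2$,
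\[
W_{k_0}\cup Q_i=(W_{k_0}\cup H)\cup Q_i'\cong(W_k\cup H)\cup_\varphi Q_i'\cong W_k\cup_\psi Q_i=D_k\#_{R_i}E(\ell),
\]
where $D_k=W_k\cup_\psi Q^\circ$. The rim tori $R_1,R_2$ are linearly independent in $D_k$. By Proposition~\ref{zero} and Lemma~\ref{twotori},
\[
2k+1\leq\bc(D_k)\leq\bc(W_{k_0}\cup Q_1)\cdot\bc(W_{k_0}\cup Q_2).
\]
The right-hand side does not depend on $k$. This is impossible, since $I$ is infinite.
\end{proof}

\section{Spheres}\label{sec:spheres}

We now prove Theorem~\ref{spheres}. The idea of braiding fibers and detecting the result in a double branched cover is that of \cite{FS3}. What we add is that one of the fibers may be nodal.

Let $\pi\colon Y=E(d)\to\mathbb{CP}^1$ be the fibration, and let $F_c=\pi^{-1}(c)$ in a local coordinate for which $F_0$ is the chosen nodal fiber. Let $\widehat Y$ be the blow-up at the node, with exceptional class $e$, and fix a K\"ahler form on it. The proper transform $\widehat F_0$ is an embedded sphere in the class $[F]-2e$. Choose an annulus $\An=S^1\times[0,1]\subset\widehat F_0$ that separates the two points over the node. Extend it to an embedding of $\An\times\dd$ on which $\pi$ is the projection to a small disk $\dd$ about $0$.

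For $j\geq1$ consider the four-strand braid
\[
\beta_j=\sigma_1\sigma_2^{\,j}\sigma_3\sigma_2^{1-j}.
\]
Removing $\sigma_3$ by a Markov move leaves a conjugate of $\sigma_1\sigma_2$, so the closure $\hat\beta_j$ is the unknot. Realize $\beta_j$ in $[0,1]\times\cc$, with strands constant near the ends at the points $0,1,2,3$, and scale $\cc$ by a small $\varepsilon>0$. Let $S_j\subset\widehat Y$ be the surface that equals $S^1\times\beta_j$ inside $\An\times\dd$, and equals
\[
\widehat F_0\cup F_\varepsilon\cup F_{2\varepsilon}\cup F_{3\varepsilon}
\]
outside. The outside part consists of two disks and three annuli, and $\beta_j$ permutes its strands cyclically. So $S_j$ is an embedded sphere. Its class is $4[F]-2e$, of square $-4$, because $H_2(\An\times\dd)=0$. The outside part is complex, and the inside sheets converge to $\An$ in the $C^1$ topology as $\varepsilon\to0$. Hence $S_j$ is symplectic for the given form once $\varepsilon=\varepsilon(j)$ is small.

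Let $S_j'\subset Y$ be the image of $S_j$, a sphere with one node, and let $\Theta_j\subset Y$ be the torus obtained by smoothing this node. Up to isotopy, smoothing replaces $F_0$ by $F_c$ with $0<c\ll\varepsilon$. Inside $\An\times\dd$ we can then squeeze the braid, relative to its ends, into a disk $\dd'$ that contains the segment $[c,3\varepsilon]$ but not $0$. Thus $\Theta_j$ is isotopic to the braided torus
\begin{equation}\label{braided}
S^1\times\hat\beta_j\subset S^1\times(S^1\times\dd')=\pi^{-1}(\dd').
\end{equation}

\begin{lemma}\label{spheretop}
We have $\pi_1(\widehat Y\setminus S_j)\cong\zz/2$, and the spheres $S_j$ are topologically isotopic.
\end{lemma}

\begin{proof}
The exterior of $\pi^{-1}(\dd')$ is simply connected. By \eqref{braided} and the Seifert--Van Kampen theorem, $\pi_1(Y\setminus\Theta_j)$ is therefore a quotient of $\pi_1(S^3\setminus\hat\beta_j)\cong\zz$.

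The local complement of a node has group $\zz^2$, generated by the meridians $\mu_1,\mu_2$ of the branches, and smoothing adds the single relation $\mu_1\mu_2^{-1}=1$. The loop $\mu_1\mu_2^{-1}$ is the vanishing cycle in a fiber close to $F_0$. Avoiding $S_j'$, we can slide it in that fiber to $\partial\An\times\dd$, and then along $\partial\An\times\dd$ into a fiber over $\partial\dd$. There it is null-homotopic in $Y\setminus\pi^{-1}(\operatorname{int}\dd)$, because the remaining $12d-1$ vanishing cycles generate the fundamental group of the fiber. So $\pi_1(Y\setminus S_j')\cong\pi_1(Y\setminus\Theta_j)$ is cyclic. This group surjects onto $\pi_1(\widehat Y\setminus S_j)$, since the two spaces differ by a submanifold of codimension two. The order of the latter group is thus the divisibility of $[S_j]$, which is $2$.

Lee and Wilczy\'nski \cite{LW1,LW2} proved the following; see also the summary in \cite{CO}. In a closed, simply connected $4$-manifold, two locally flat spheres whose complements have abelian fundamental group, and which represent the same class $\alpha\neq0$ of divisibility $q$, are topologically isotopic provided that
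\[
b_2>6\qquad\text{and}\qquad b_2>\max_{0\leq i<q}\Big|\sigma-\frac{2i(q-i)}{q^2}\,\alpha^2\Big| .
\]
Here $b_2=12d-1$, $\sigma=-8d-1$, $q=2$ and $\alpha^2=-4$. The maximum is $8d+1$, so both conditions hold for all $d\geq1$.
\end{proof}

\begin{lemma}\label{spheresmooth}
Let $Y_j$ be the double cover of $\widehat Y$ branched along $S_j$. The sum of the absolute values of the coefficients of $\SW_{Y_j}$ tends to infinity with $j$.
\end{lemma}

\begin{proof}
We first compare $Y_j$ with the double cover of $Y$ branched along $\Theta_j$. The two agree except over a ball about the node. In the first case the ball has been replaced by the disk bundle of Euler number $-1$ over $S^2$, and the cover is branched along two fibers. In the second case the cover of the ball is the Milnor fiber of an ordinary double point. Both covering pieces are the disk bundle of Euler number $-2$ over $S^2$. Every orientation-preserving diffeomorphism of $\mathbb{RP}^3$ is isotopic to the identity \cite{Bo}, so the two covers are diffeomorphic.

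The double cover of $S^3$ branched along the unknot $\hat\beta_j$ is $S^3$. The braid axis lifts to a fibered two-component link $\Lambda_j$, whose fiber is a twice-punctured torus. The branched cover of $Y$ is trivial over the exterior of $\pi^{-1}(\dd')$. So, by \eqref{braided}, $Y_j$ is the manifold in (A) for the link $\Lambda_j$. It has $b^+=4d-1$.

On the first homology of the capped-off fiber, $\sigma_1$ and $\sigma_3$ act by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\sigma_2$ acts by $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. The monodromy therefore acts by
\[
\begin{pmatrix}1-j&1\\-j&1\end{pmatrix}\begin{pmatrix}j&1\\ j-1&1\end{pmatrix},
\]
which has trace $j-j^2$. Its characteristic polynomial on the punctured fiber is thus $(t-1)(t^2+(j^2-j)t+1)$. Up to a unit, this equals $(t-1)\Delta_{\Lambda_j}(t,t)$. By (A), the substitution $t_1=t_2=t$ turns $\SW_{Y_j}$ into
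\[
\pm\big(t^2+(j^2-j)+t^{-2}\big)(t-t^{-1})^{2d-2}.
\]
The substitution cannot increase the sum of the absolute values of the coefficients, and the lemma follows.
\end{proof}

A diffeomorphism of $\widehat Y$ taking $S_j$ to $S_{j'}$ preserves orientation, as the signature is not zero, and lifts to the double branched covers. By Lemma~\ref{spheresmooth}, each diffeomorphism type occurs only finitely often among the pairs $(\widehat Y,S_j)$. Together with Lemma~\ref{spheretop}, this proves Theorem~\ref{spheres}.

The argument uses the fact that $[S_j]$ is divisible by $2$. We do not know whether closed manifolds contain infinite exotic families of symplectic spheres with simply connected complements, or with self-intersection $-2$ or $-3$.

\end{document}
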